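\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Spaceability in $\ell_p$ spaces without basic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cariello and Seoane-Sep\'ulveda proved that every infinite dimensional closed subspace of $c_0$ or $\ell_p$, $p\in[1,\infty]$, has a nonzero element with infinitely many zero coordinates. We give a short proof. The case of $\ell_\infty$ takes one limit along an ultrafilter and one Neumann series, and all the other cases follow from it on dividing by a weight.

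The same argument shows that the elements with infinitely many zero coordinates form a maximal spaceable subset of the given subspace.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

For a sequence space $X$, let $Z(X)$ be the set of those $x\in X$ that vanish at only finitely many coordinates. This note concerns the following problem, which is recorded in \cite{CS}.

\begin{question}[R. Aron \& V. Gurariy, 2003]\label{Q}
Does $Z(\ell_\infty)\cup\{0\}$ contain a closed subspace of infinite dimension?
\end{question}

A subset $M$ of a Banach space $X$ is \emph{spaceable} when $M\cup\{0\}$ contains an infinite dimensional closed subspace (see \cite{AGS}), and \emph{maximal spaceable} when that subspace can be taken of dimension $\dim X$. In an algebra, $M$ is \emph{maximal algebrable} when $M\cup\{0\}$ contains a subalgebra that needs $\dim X$ generators.

Cariello and Seoane-Sep\'ulveda \cite{CS} answered Question \ref{Q} in the negative, and settled $c_0$ and $\ell_p$ as well. They use two separate constructions, one for $p<\infty$ and one for $p=\infty$, which take seven lemmas and rely on basic sequences and their perturbations. A second proof is due to Fonf and Zanco \cite{FZ}. They deduce the case of $\ell_\infty$ from a compactness theorem for sequences of functionals, which they prove by a renorming and the Johnson--Rosenthal theorem on $w^*$-basic sequences \cite{JR}. To reach $\ell_p$, and more generally spaces with an unconditional basis, they add two lemmas and a gliding hump construction. Later, Alves and Ribeiro \cite{AR} treated $0<p<1$ and stronger notions of spaceability. The analogous result for $\mathcal C[0,1]$ is due to Enflo, Gurariy and Seoane-Sep\'ulveda \cite{EGS}.

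Here we reprove the following statements of \cite{CS}, where $X$ is $c_0$ or $\ell_p$, $p\in[1,\infty]$, and $V$ is any infinite dimensional closed subspace of $X$.

\begin{itemize}
\item[$i.-)$] $Z(X)$ is not spaceable (Corollaries \ref{corinfty} and \ref{corp}). This is the main theorem.
\item[$ii.-)$] $V\setminus Z(V)$ is maximal spaceable in $V$, and it is maximal algebrable if $V$ is a subalgebra (Theorem \ref{maximal}).
\item[$iii.-)$] If $X\neq\ell_\infty$, then $V\setminus Z(V)$ contains an infinite dimensional complemented subspace of $X$ and is dense in $V$ (Corollaries \ref{compl} and \ref{dense}).
\end{itemize}

Section 2 deals with $\ell_\infty$, and Section 3 reduces the other spaces to it. Together they form a complete proof of the main theorem, with no basic sequences, no duality and no extraction of subsequences. Section 4 collects the consequences $ii.-)$ and $iii.-)$.

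The general plan, which is to build an almost diagonal triangular system and then correct it, comes from \cite{CS}. Our Neumann series does the work of the successive eliminations in \cite[Lemmas 3.2 and 4.6]{CS}. Both earlier proofs also cancel a limit of coordinate functionals by combining vectors in pairs (\cite[Lemma 4.5]{CS}, \cite[Theorem 2.3]{FZ}). The simplification has two sources. First, the limit is fixed \emph{before} any vector is chosen, along an ultrafilter adapted to all subspaces of finite codimension at once, so that nothing has to be cancelled afterwards. Second, the case of $\ell_\infty$ turns out to imply the others. For this we use a standard device from the theory of Banach lattices, the passage to a principal ideal (see \cite[II.7]{S}). Coordinates are also rescaled in the proof of \cite[Theorem 3.3]{FZ}, with weights obtained from the gliding hump.

Scalars may be real or complex. We write $x(n)$ for the $n$-th coordinate of $x$ and $(e_i)$ for the unit vectors. Products, quotients and absolute values of sequences are taken coordinatewise. Recall that a nonempty family of subsets of $\mathbb N$ with the finite intersection property is contained in an ultrafilter $\mathcal U$, and that $x\mapsto\lim_{\mathcal U}x(n)$ is a linear functional on $\ell_\infty$. The equality $\lim_{\mathcal U}x(n)=0$ means that $\{n:|x(n)|\le\epsilon\}\in\mathcal U$ for all $\epsilon>0$.

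\section{$Z(\ell_\infty)$ is not spaceable}

\begin{lemma}\label{triangular}
Let $V$ be an infinite dimensional subspace of $\ell_\infty$. There are distinct $n_1,n_2,\ldots\in\mathbb N$ and $y_1,y_2,\ldots\in V$ such that, for every $k$, we have $\|y_k\|_\infty\le 2$ and
\begin{equation}\label{eq}
y_k(n_k)=1,\qquad y_k(n_i)=0\ \text{ and }\ |y_i(n_k)|\le 2^{-k}\quad\text{for all } i<k.
\end{equation}
\end{lemma}

\begin{proof}
For each subspace $W$ of finite codimension in $V$, put
$$A(W)=\{n\in\mathbb N:\ y(n)=1\text{ for some } y\in W \text{ with } \|y\|_\infty\le 2\}.$$
This set is nonempty, because $W$ contains some $w\ne0$, and we may take $y=w/w(n)$ for any $n$ with $|w(n)|\ge\|w\|_\infty/2$. Since $A(W\cap W')\subset A(W)\cap A(W')$, there is an ultrafilter $\mathcal U$ containing all the sets $A(W)$.

We choose the $y_k$ recursively, each with $\lim_{\mathcal U}y_k(n)=0$. Once $n_i$ and $y_i$ are known for $i<k$, the subspace
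$$W_k=\{y\in V:\ \textstyle\lim_{\mathcal U}y(n)=0 \text{ and } y(n_i)=0\text{ for all } i<k\}$$
has finite codimension in $V$. The sets $A(W_k)$ and $\{n:|y_i(n)|\le2^{-k}\text{ for all }i<k\}$ both belong to $\mathcal U$, so they have a common point $n_k$. Take $y_k\in W_k$ with $y_k(n_k)=1$ and $\|y_k\|_\infty\le2$. Then \eqref{eq} holds, and it forces $n_k\neq n_i$ for $i<k$.
\end{proof}

\begin{proposition}\label{interp}
Let $V$ be an infinite dimensional closed subspace of $\ell_\infty$. There are distinct $n_1,n_2,\ldots\in\mathbb N$ such that, for every $a\in\ell_1$, some $z\in V$ satisfies
$$z(n_k)=a(k)\ \text{ for all } k,\qquad \|z\|_\infty\le4\|a\|_1.$$
\end{proposition}

\begin{proof}
Take $n_k$ and $y_k$ from Lemma \ref{triangular}, and put $Te_i=(y_i(n_k))_{k\in\mathbb N}$. By \eqref{eq},
$$\|Te_i-e_i\|_1\le\sum_{k>i}2^{-k}\le\frac12\qquad\text{for all } i.$$
So $T$ extends to an operator on $\ell_1$ with $\|T-I\|\le 1/2$. By the Neumann series, $T$ is invertible and $\|T^{-1}\|\le2$. Let $b=T^{-1}a$ and $z=\sum_i b(i)y_i$. The series converges absolutely, so $z\in V$ and $\|z\|_\infty\le2\|b\|_1\le4\|a\|_1$. Finally, $z(n_k)=(Tb)(k)=a(k)$.
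\end{proof}

The choice $a=e_1$ gives a nonzero $z\in V$ vanishing at $n_2,n_3,\ldots$, which answers Question \ref{Q}.

\begin{corollary}\label{corinfty}
The set $Z(\ell_\infty)$ is not spaceable.
\end{corollary}

\section{$Z(c_0)$ and $Z(\ell_p)$ are not spaceable}

From now on, $X$ is $c_0$ or $\ell_p$, $p\in[1,\infty]$, with norm $\|\cdot\|$, and $V$ is an infinite dimensional closed subspace of $X$.

\begin{proposition}\label{biorth}
There are distinct $n_1,n_2,\ldots\in\mathbb N$ and $x_1,x_2,\ldots\in V$ such that $x_i(n_i)=1$ and $x_i(n_k)=0$ whenever $k\ne i$.
\end{proposition}

\begin{proof}
Choose linearly independent $v_1,v_2,\ldots\in V$ with $\|v_i\|\le2^{-i}$, and put
$$u=(2^{-n})_{n\in\mathbb N}+\sum_{i}|v_i|\in X,\qquad V_u=\{z\in\ell_\infty:\ uz\in V\}.$$
The subspace $V_u$ is closed in $\ell_\infty$, because $\|uz\|\le\|u\|\,\|z\|_\infty$. It is infinite dimensional, because it contains every $v_i/u$. Proposition \ref{interp}, applied to $V_u$, gives distinct $n_k$ and $z_i\in V_u$ with $(z_i(n_k))_{k\in\mathbb N}=e_i$. Take $x_i=uz_i/u(n_i)$.
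\end{proof}

The vector $x_1$ is nonzero and vanishes at $n_2,n_3,\ldots$. This completes the proof of the main theorem.

\begin{corollary}\label{corp}
The set $Z(X)$ is not spaceable for $X=c_0$ or $\ell_p$, $p\in[1,\infty]$.
\end{corollary}

\section{Spaceability, algebrability and density of $V\setminus Z(V)$}

The next result is deduced from Proposition \ref{biorth} in the same way as in \cite[Section 5]{CS}. We denote by $\mathfrak c$ the cardinality of the continuum.

\begin{theorem}\label{maximal}
The set $V\setminus Z(V)$ is maximal spaceable in $V$. If $V$ is a subalgebra of $X$ for the coordinatewise product, then $V\setminus Z(V)$ is also maximal algebrable.
\end{theorem}

\begin{proof}
With the notation of Proposition \ref{biorth}, let
$$Y=\{x\in V:\ x(n_{2k-1})=0\text{ for all }k\}\subset V\setminus Z(V).$$
This closed subspace contains the linearly independent vectors $x_2,x_4,\ldots$. An infinite dimensional Banach space has dimension at least $\mathfrak c$, and $X$ has cardinality $\mathfrak c$, so $\dim Y=\dim V=\mathfrak c$. If $V$ is an algebra, then so is $Y$. It needs $\mathfrak c$ generators, since an algebra with $\kappa$ generators has dimension at most $\max\{\kappa,\aleph_0\}$.
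\end{proof}

\begin{corollary}\label{compl}
If $X\ne\ell_\infty$, then $V\setminus Z(V)$ contains an infinite dimensional complemented subspace of $X$.
\end{corollary}

\begin{proof}
By a classical result of Pe{\l}czy\'nski \cite[Proposition 2.a.2]{LT}, every infinite dimensional closed subspace of $X$ contains a subspace that is isomorphic to $X$ and complemented in $X$. Apply it to the space $Y$ above.
\end{proof}

\begin{corollary}\label{dense}
If $X\neq\ell_\infty$, then $V\setminus Z(V)$ is dense in $V$.
\end{corollary}

\begin{proof}
Fix $x\in V$. Choose $N_1<N_2<\cdots$ so that the tails $t_j=|x|\,\chi_{[N_j,\infty[}$ satisfy $\|t_j\|\le2^{-j}$, and add $\sum_jt_j$ to the weight $u$ in the proof of Proposition \ref{biorth}. The space $V_u$ is still closed and infinite dimensional, and now $u(n)\ge j|x(n)|$ for $n\ge N_j$, so $x/u\in c_0$.

Let $(n_k)$ be given by Proposition \ref{interp} for $V_u$, and let $\epsilon>0$. There is an infinite set $J\subset\mathbb N$ with $\sum_{k\in J}|x(n_k)/u(n_k)|\le\epsilon$. Hence some $z\in V_u$ with $\|z\|_\infty\le4\epsilon$ agrees with $x/u$ on $\{n_k:k\in J\}$. The vector $x-uz\in V$ vanishes on that set, and it lies within $4\epsilon\|u\|$ of $x$.
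\end{proof}

We close with two remarks, which show that the method also gives some of the extensions in \cite{AR,FZ}.

\begin{remark}
The proof of Proposition \ref{biorth} needs only a strictly positive $u\in X$ that dominates every $|v_i|$, and the continuity of $z\mapsto uz$ from $\ell_\infty$ to $X$. It therefore works unchanged in $\ell_p$ for $0<p<1$, and in every Banach space with a normalized unconditional basis, viewed as a sequence space through that basis.
\end{remark}

\begin{remark}
Let $(f_n)$ be a bounded sequence of functionals on a Banach space $E$, and suppose that it is not relatively norm compact. Then the operator $S:E\to\ell_\infty$, $Sx=(f_n(x))_n$, is not compact, so its distance $d$ to the finite rank operators is positive. If $W$ has finite codimension in $E$, then $\|S|_W\|\ge d$. Indeed, the Hahn--Banach theorem, applied in each coordinate, extends $S|_W$ to an operator $R$ on $E$ of the same norm, and $S-R$ has finite rank. Section 2 now applies with $f_n(y)$ in place of $y(n)$ and the bound $\|y\|\le2/d$ in place of $\|y\|_\infty\le2$. It yields distinct $n_k$ and $x_i\in E$ with $f_{n_k}(x_i)=\delta_{ik}$. Thus infinitely many of the $f_n$ vanish on a common infinite dimensional subspace. This is the compactness theorem of Fonf and Zanco \cite[Theorem 2.3 and Corollary 2.4]{FZ}.
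\end{remark}

\end{document}
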